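\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eb}{\bar{\mathcal{E}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\title{Diamond Networks with Bursty Traffic:\\
A Short Proof that Relays Can Be Synchronized or Silent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relay that does not know when a message is coming risks spending its energy
on noise. Shomorony, Etkin, Parvaresh and Avestimehr proved that, in the
asynchronous two-relay Gaussian diamond network, the minimum energy-per-bit is
unchanged if every relay must either locate the arrival time of the message or
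remain silent. Their proof is a long chain of code transformations that ends
with a converse for the two-hop line network.

We give a short proof of this theorem. From the given code we cut out one time
window, and we repeat it with long pauses. In the resulting code, a relay
either recognizes the correct window from its own transmit energy, or has a
fair chance of spending almost no energy at all, in which case it can be
switched off. The tools are Markov's inequality, the pigeonhole principle and
Pinsker's inequality. No capacity formula is needed, and so the same proof
covers diamond networks with any fixed number of relays.
\end{abstract}

\section{Introduction}

In sensor networks and other systems with bursty traffic, short messages are
separated by long silences, and receivers are not told when a transmission
begins. The energy needed to convey the timing can then be comparable to the
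energy needed to convey the data. In the model of \cite{CTT}, a message of $B$
bits appears at one of $2^{\beta B}$ equally likely times, and on a
point-to-point Gaussian channel this multiplies the minimum energy-per-bit by
$1+\beta$.

Relays raise a further question. A relay does not have to decode the message,
so it is not clear that it has to learn the timing. For the diamond network
with two relays, Shomorony, Etkin, Parvaresh and Avestimehr
\cite[Theorem 4]{SEPA} showed that nothing is lost by requiring every active
relay to confine the arrival time to a list of subexponential size. Their
proof occupies Section 7 and six appendices of \cite{SEPA}, and we know of no
other. The purpose of this paper is to give a short one.

Two observations account for the saving. The first is that one good time
window of the original code is enough. If the past of every node is frozen,
the window becomes a block code, which we repeat periodically. By making the
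period long, but still subexponential, we make the expected energy of all the
idle copies \emph{together} tend to zero. The relays then never need to be
told when to stop.

The second observation is that, once the idle energy vanishes, the threshold
separating a loud relay from a quiet one can be taken as low as $1/B$. A relay
that is almost always loud in the copy carrying the message can identify that
copy. A relay that is quiet with fair probability can be conditioned to be
quiet without disturbing the other relays, and the destination can hardly
distinguish a signal of vanishing energy from silence. In \cite{SEPA} the
threshold is $\alpha B$ for a small constant $\alpha$. A signal of that energy
is visible to the destination, and it is disposed of through a converse for
the network that remains. The authors identify this step as the obstacle to
treating more relays \cite[Section 8]{SEPA}. Our proof does not have this
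step, and we present it for $N$ relays, since that takes no extra work.

Section \ref{sec:related} reviews earlier work and records what we borrow from
it. Section \ref{sec:setup} fixes the model, and Section \ref{sec:prelim}
shows when relays can be switched off. The theorems are stated in Section
\ref{sec:main}. Section \ref{sec:impl}, which is not needed for their proof,
recovers the lower bound of \cite{SEPA}. The main argument is in Section
\ref{sec:proof}, with one averaging lemma proved in the Appendix, and Section
\ref{sec:concl} concludes.

\section{Related Work}\label{sec:related}

Communication with an exponentially uncertain starting time was studied by
Tchamkerten, Chandar and Wornell \cite{TCW}, and its cost per bit was
determined by Chandar, Tchamkerten and Tse \cite{CTT}. Block codes whose
decoder must also recognize an empty block are the subject of the slotted
model of Wang, Chandar, Chung and Wornell \cite{WCCW} and Merhav
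\cite{Merhav}. Our slot codes are the relay version of that notion. Kolte,
Niesen and Gupta \cite{KNG} treat diamond networks with many relays under a
different kind of asynchronism, namely clock drift.

The closest work is \cite{SEPA}, and several of our ingredients come from it.
Buffering the message until a designated block, and replacing the past of a
node by stored noise, appear in its Lemmas 4 and 5. Discarding expensive
messages appears in its Lemma 6, and conditioning on a relay having low energy
in its Lemma 7. The proof of its Theorem 6 has a relay list the blocks in which
it was loud, uses the independence of the relays given the message and its
arrival time, and lets the stronger relay simulate the weaker one. What we add
are the two observations described in the Introduction. No result of
\cite{SEPA} is assumed below.

\section{Problem Setup}\label{sec:setup}

We use the model of \cite{SEPA}, allowing any fixed number $N$ of relays. At
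time $t$, relay $i\in[1:N]$ and the destination receive
\[
Y_i[t]=\sqrt{g_i}\,X_S[t]+Z_i[t],\qquad
Y_D[t]=\sum_{i=1}^N\sqrt{h_i}\,X_i[t]+Z_D[t].
\]
Here $X_S$ and $X_i$ are the real signals sent by the source and by relay $i$,
the gains are positive with $g_1\ge\dots\ge g_N$, and all noise samples are
independent $\mathcal N(0,N_0)$ variables. We write $[a:b]=\{a,\dots,b\}$, and
$\log$ has base $2$. A signal written without a time index is the vector of
all its samples.

Fix $\beta>0$. The message $m$ is uniform on $[1:2^B]$, and its arrival time
$\nu$ is uniform on $[1:A]$, where $A=\lfloor2^{\beta B}\rfloor$. The message,
the arrival time and the noise are independent. A code with delay $d$ operates
on $[1:A+d]$ and consists of
\begin{itemize}
\item an encoder $f$: the source sends $f(m,\nu)\in\R^{d+1}$ during
$[\nu:\nu+d]$ and zero at other times;
\item relaying functions, giving $X_i[t]$ in terms of
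$Y_i[1],\dots,Y_i[t-1]$;
\item a sequential decoder, which observes $Y_D$ up to a stopping time $\tau$
and then outputs $\hat m$ (we set $\tau=\infty$ if it never stops).
\end{itemize}
The error event is $\{\hat m\ne m\}\cup\{\tau>\nu+d\}$, and the energy is
$\E=\|X_S\|^2+\sum_i\|X_i\|^2$. We consider sequences of codes $\{\C_k\}$ with
$B_k\to\infty$, and call a quantity \emph{subexponential} if it is at most
$2^{o(B_k)}$.

\begin{definition}
A sequence of codes achieves energy-per-bit $e_b$ if its error probability
tends to $0$, its delay is subexponential, and
$\liminf_k\Ex[\E_{\C_k}]/B_k\le e_b$. The infimum of the achievable values is
denoted by $e_b^{\min}$.
\end{definition}

\begin{definition}
In a sequence of codes, relay $i$ is \emph{silent} if $X_i=0$ always. It is
\emph{list-synchronized} if it can compute from $Y_i$ a list
$\Lambda_k\subset[1:A_k]$ of subexponential size with
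$\Pr(\nu\in\Lambda_k)\to1$.
\end{definition}

\section{Preliminary Results}\label{sec:prelim}

Let $Z$ be a vector of independent $\mathcal N(0,N_0)$ variables, and let $v$
be a fixed vector. The relative entropy between the laws of $Z+v$ and $Z$ is
$\|v\|^2/(2N_0)$ nats. Pinsker's inequality $|P(F)-Q(F)|\le\sqrt{D(P\|Q)/2}$
\cite{CT} therefore gives, for every measurable set $F$ and in every
dimension,
\begin{equation}\label{eq:shift}
|\Pr(Z+v\in F)-\Pr(Z\in F)|\le\frac{\|v\|}{2\sqrt{N_0}}.
\end{equation}
It follows that a relay can be removed even if it is only occasionally quiet,
provided that errors are much rarer than those occasions.

\begin{lemma}\label{lem:off}
Fix a code and a set $I$ of relays, and condition on a value of $(m,\nu)$.
Suppose that the error probability is at most $\delta$, and that
$\Pr(\|X_i\|^2\le\kappa)\ge q>0$ for each $i\in I$. If the relays in $I$ are
made silent, the error probability is at most
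\[
\delta q^{-N}+c\sqrt\kappa,\qquad\text{where }
c=\frac{1}{2\sqrt{N_0}}\sum_{i=1}^N\sqrt{h_i}.
\]
\end{lemma}

\begin{proof}
Given $(m,\nu)$, the source signal is fixed and $X_i$ is a function of $Z_i$.
Hence $X_1,\dots,X_N,Z_D$ are independent. Let $r(x)$ be the error probability
when the relays in $I$ send the fixed signals $x=(x_i)_{i\in I}$. By
independence, $\Ex[r((X_i)_{i\in I})]\le\delta$, and with probability at least
$q^N$ every $i\in I$ has $\|X_i\|^2\le\kappa$. So there is an $x$ with
$r(x)\le\delta q^{-N}$ and $\|x_i\|^2\le\kappa$ for all $i\in I$. Replacing $x$
by $0$ translates $Y_D$ by a vector of norm at most
$\sqrt\kappa\sum_i\sqrt{h_i}$. Applying \eqref{eq:shift} to $Z_D$,
conditionally on the signals of the other relays, we get
$r(0)\le r(x)+c\sqrt\kappa$.
\end{proof}

\section{Main Results}\label{sec:main}

The theorem we set out to prove is the following.

\begin{theorem}[{\cite[Theorem 4]{SEPA}}]\label{thm:two}
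Let $N=2$, and suppose that a sequence of codes achieves a finite
energy-per-bit $e_b$. Then every $e>e_b$ is achieved by a sequence of codes in
which either
\begin{enumerate}[(a)]
\item both relays are list-synchronized, or
\item relay $1$ is list-synchronized and relay $2$ is silent.
\end{enumerate}
\end{theorem}

We obtain it from a statement that treats all relays alike, proved in Section
\ref{sec:proof}.

\begin{theorem}\label{thm:many}
Let $N\ge1$, and suppose that a sequence of codes achieves a finite
energy-per-bit $e_b$. For every $e>e_b$ there are a nonempty set
$U\subset[1:N]$ and a sequence of codes achieving $e$ in which the relays in
$U$ are list-synchronized and all other relays are silent.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Apply Theorem \ref{thm:many}. If $U=\{1\}$ we have (b). Otherwise relay $2$ is
list-synchronized. Let $W$ be independent white Gaussian noise of variance
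$N_0(1-g_2/g_1)$. Then $(\nu,\sqrt{g_2/g_1}\,Y_1+W)$ has the same law as
$(\nu,Y_2)$, so relay $1$ can apply the list rule of relay $2$ with the same
probability of success. Some fixed value of $W$ does at least as well as the
average, and we have (a).
\end{proof}

In \cite{SEPA}, relay $i$ is called \emph{synchronized} if $H(\nu|Y_i)=o(B)$.
A relay whose list has size at most $L$ satisfies
$H(\nu|Y_i)\le1+\log L+\beta B\Pr(\nu\notin\Lambda)$, so a list-synchronized
relay is synchronized. We thus have the following extension of
\cite[Corollary 1]{SEPA}.

\begin{cor}
For every $N$, the value $e_b^{\min}$ does not change if each relay is
required to be synchronized or silent.
\end{cor}

\section{Implications of the Main Results}\label{sec:impl}

The purpose of Theorem \ref{thm:two} in \cite{SEPA} is the lower bound below,
which is stated there through the dual linear program. For completeness we
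include a brief derivation. Put $\gamma=2N_0\ln2$.

\begin{theorem}[{\cite[Theorem 5]{SEPA}}]
For $N=2$ we have
$e_b^{\min}\ge\min\{\mathrm{LB},\ \gamma(1+\beta)(1/g_1+1/h_1)\}$, where
$\mathrm{LB}$ is the minimum of $x_S+x_1+x_2$ over nonnegative triples
satisfying
\begin{gather}
\min\{(h_1+h_2)(x_1+x_2),\ g_2x_S+h_1x_1,\ g_1x_S+h_2x_2\}
\ge\gamma(1+\beta),\label{eq:cuts}\\
x_S\ge\gamma\left(\frac\beta{g_2}+\frac1{g_1+g_2}\right).\label{eq:source}
\end{gather}
\end{theorem}

\begin{proof}
We use two standard facts. If $V$ is a random vector of finite expected energy
and $Z$ is independent white noise of variance $N_0$, then $I(V;\sqrt s\,V+Z)$
is at most $s\,\Ex\|V\|^2/\gamma$ \cite{CT}, and it is concave in $s\ge0$
\cite{GSV}.

Take $e>e_b^{\min}$ and codes as in Theorem \ref{thm:two}. Pass to a
subsequence on which the expected energies per bit of the source and the relays
converge to $x_S,x_1,x_2$, with sum at most $e$. A decoder that stops before
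$\nu$ is correct with probability at most $2^{-B}$. So with probability tending
to $1$ we have $\hat m=m$ and $\nu\in[\tau-d:\tau]$, and Fano's inequality
gives $I(m,\nu;Y_D)\ge(1+\beta)B-o(B)$. Now $Y_D$ is a function of each of
\[
Y_D,\qquad(Y_2,\sqrt{h_1}X_1+Z_D),\qquad(Y_1,\sqrt{h_2}X_2+Z_D).
\]
Each of these is a signal plus white noise that is independent of that signal
and of $(m,\nu)$. The first fact, with Cauchy--Schwarz for $Y_D$, yields
\eqref{eq:cuts}. In case (b), where $X_2=0$, the first and third observations
yield $h_1x_1\ge\gamma(1+\beta)$ and $g_1x_S\ge\gamma(1+\beta)$, as required.

In case (a), let $F(s)=I(X_S;\sqrt s\,X_S+Z\mid\nu)$, which is concave with
$F(0)=0$. Since $\sqrt{g_1}Y_1+\sqrt{g_2}Y_2$ is a sufficient statistic,
$F(g_1+g_2)=I(X_S;Y_1,Y_2|\nu)\ge I(m;Y_D|\nu)\ge B-o(B)$. As relay $2$ is
synchronized,
\[
\frac{g_2\Ex\|X_S\|^2}{\gamma}\ge I(X_S;Y_2)=I(\nu;Y_2)+F(g_2)
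\ge\beta B+\frac{g_2}{g_1+g_2}B-o(B),
\]
which gives \eqref{eq:source}. Finally, let $e\downarrow e_b^{\min}$.
\end{proof}

\section{Proof of Theorem \ref{thm:many}}\label{sec:proof}

Choose $\eta\in(0,1)$ with $(1+\eta)e_b\le e$, and pass to a subsequence of the
given codes on which the expected energy per bit converges to a limit at most
$e_b$. We drop the index $k$ and assume throughout that $k$ is large. Let
$\epsilon$ be the error probability of the given code and $\Eb=O(B)$ its
expected energy, and set
\[
n=d+1,\qquad p=(\epsilon+1/B)^{1/2},\qquad\lambda=nB(1+B\Eb).
\]
Note that $p\to0$ and that $\lambda$ is subexponential.

\begin{definition}
A \emph{slot code} is a code for $n$ uses of the network, with a known starting
time. It has a codeword for each $m\in[1:2^B]$, strictly causal relaying
functions, and a decoder whose output $\psi$ is either a message or the symbol
$\emptyset$. We write $P_m,\Ex_m$ for probability and expectation when the
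source sends the codeword of $m$, and $P_0,\Ex_0$ when it sends zero.
\end{definition}

The next lemma says that some window of the given code works well for a
constant fraction of the messages and is almost free when it is empty. It
follows from three uses of Markov's inequality, carried out in the Appendix.

\begin{lemma}\label{lem:slot}
There are a slot code and a set $G$ of at least $\eta2^{B-1}$ messages such that
\begin{gather}
P_m(\psi\ne m)\le p\quad\text{and}\quad\Ex_m[\E]\le(1+\eta)\Eb
\qquad\text{for all }m\in G,\label{eq:active}\\
P_0(\psi\ne\emptyset)+\Ex_0[\E]\le\lambda/A.\label{eq:idle}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:many}]
\emph{Step 1: choosing the relays.}
Take the slot code of Lemma \ref{lem:slot}, and let $\theta=p^{1/(N+1)}$, which
tends to $0$. For $m\in G$, the set of relays that are almost always loud is
\[
U(m)=\{i:\ P_m(\|X_i\|^2\le1/B)\le\theta\}.
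\]
It has at most $2^N$ possible values, so some value $U$ is shared by at least
$\eta2^{B-1-N}$ messages of $G$. Keep $2^{B'}$ of these, where
$B'=B-1-N-\lceil\log(1/\eta)\rceil$. Passing to a subsequence, we may assume
that $U$ does not depend on $k$.

\medskip\noindent\emph{Step 2: repeating the slot.}
We build a code for these $2^{B'}$ messages, with arrival time uniform on
$[1:A']$, where $A'=\lfloor2^{\beta B'}\rfloor\le A$. Let
\[
L=\lceil B^2\lambda\rceil,\qquad K=\lceil A'/L\rceil.
\]
Then $L$ is subexponential and $n\le L\le A$, so $K\le2A/L$ and
\begin{equation}\label{eq:sparse}
K\lambda/A\le2/B^2.
\end{equation}
For $j\in[1:K]$, slot $j$ is the interval $[jL+1:jL+n]$. The relays and the
destination run the slot code afresh in every slot, and nothing is sent between
slots. The source sends the codeword of $m$ in slot $J=\lceil\nu/L\rceil$, which
lies inside $[\nu:\nu+2L]$, so we take the delay to be $2L$. The destination
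stops at the end of the first slot with $\psi\ne\emptyset$ and outputs $\psi$
(or any message, if $\psi$ is a discarded one).

Condition on any value of $(m,\nu)$. All the estimates that follow are uniform
in this value. The slots are independent, slot $J$ has law $P_m$, and the
others, which we call idle, have law $P_0$. By \eqref{eq:idle} and
\eqref{eq:sparse}, the probability that $\psi\ne\emptyset$ in some idle slot is
at most $2/B^2$, and so is the expected total energy of the idle slots. With
\eqref{eq:active} and Markov's inequality, this gives
\begin{gather}
\Pr(\text{error})\le p+2/B^2\le2p,\qquad
\Ex[\E]\le(1+\eta)\Eb+2/B^2,\label{eq:perf}\\
\Pr(\text{the total energy of the idle slots exceeds }1/B)\le2/B.
\label{eq:quiet}
\end{gather}

\noindent\emph{Step 3: the relays in $U$ are list-synchronized.}
Relay $i\in U$ finds the first slot $j$ in which its own transmit energy exceeds
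$1/B$, and lists the at most $L$ times $t\in[1:A']$ with $\lceil t/L\rceil=j$.
If there is no such slot, the list is empty. The list is a function of $Y_i$. By
the definition of $U$ and \eqref{eq:quiet}, it misses $\nu$ with probability at
most $\theta+2/B\to0$.

\medskip\noindent\emph{Step 4: the other relays can be made silent.}
A relay $i\notin U$ spends at most $1/B$ in slot $J$ with probability greater
than $\theta$. Independently, by \eqref{eq:quiet}, it spends at most $1/B$ in
all the idle slots together with probability at least $1/2$. Its total energy
is therefore at most $2/B$ with probability at least $\theta/2$. Make all these
relays silent. By Lemma \ref{lem:off} and \eqref{eq:perf}, the error probability
is now at most
\[
2p\,(2/\theta)^N+c\sqrt{2/B}=2^{N+1}\theta+c\sqrt{2/B}\longrightarrow0.
\]
This change does not increase the energy, and it does not affect what any relay
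receives, so the lists of Step 3 remain valid. Since $B'/B\to1$, the delay $2L$
and the list size $L$ are subexponential in $B'$, and by \eqref{eq:perf} the new
codes achieve energy-per-bit $(1+\eta)e_b\le e$. Finally, $U$ is nonempty, since
otherwise the destination would decode reliably from pure noise.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

The fact that a relay may be taken to be synchronized or silent does not depend
on knowing what any smaller network can achieve. Once the idle energy has been
made negligible, it follows from asking whether the relay reliably exceeds a
vanishing energy threshold. This is why the number of relays plays no role.

The diamond topology does matter in Lemma \ref{lem:off}, where conditioning one
relay to be quiet leaves the others unchanged. That fails when relays hear one
another. The extension to general networks suggested in \cite[Section 8]{SEPA}
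is not settled by our argument.

\appendix
\renewcommand{\thesection}{\Roman{section}}
\section*{Appendix}
\section{Proof of Lemma \ref{lem:slot}}

We must find a slot code satisfying \eqref{eq:idle}, together with at least
$\eta2^{B-1}$ messages satisfying \eqref{eq:active}.

A \emph{state} is a pair $s=(t,z)$, where $t\in[1:A]$ and $z$ is a value of all
the noise samples before time $t$. If the source is silent before $t$, then $z$
determines everything that the relays and the destination have received before
$t$. Fix these past observations as constants in the relaying functions and in
the decoder of the given code. On the window $[t:t+d]$ this defines a slot code
$\C^s$, with codewords $f(m,t)$ and with $\psi=\hat m$ if $\tau\in[t:t+d]$ and
$\psi=\emptyset$ otherwise. We mark its probabilities and expectations with the
superscript $s$.

Let $\sigma$ be the random state formed by $\nu$ and the noise before $\nu$. It
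is independent of $m$. Given $(\sigma,m)$, the given code behaves on
$[\nu:\nu+d]$ as $\C^\sigma$ does under $P^\sigma_m$. We bound the three
quantities in the lemma for the random pair $(\sigma,m)$.

\medskip\noindent\emph{Error.}
If $\psi\ne m$, then either the given code makes an error, or $\tau<\nu$ and
$\hat m=m$. The latter event has probability at most $2^{-B}$, because $m$ is
independent of $\sigma$. So the mean of $P^\sigma_m(\psi\ne m)$ is at most
$\epsilon+2^{-B}\le p^2$, and $P^\sigma_m(\psi\ne m)\le p$ holds with
probability at least $1-p$.

\medskip\noindent\emph{Energy.}
The mean of $\Ex^\sigma_m[\E]$ is at most $\Eb$. So
$\Ex^\sigma_m[\E]\le(1+\eta)\Eb$ holds with probability at least
$\eta/(1+\eta)$.

\medskip\noindent\emph{Idle cost.}
Run the given code with a source that never transmits, and in this run let
\[
w_u=\Ex\Big[\one\{\tau=u\}+\sum_{i=1}^NX_i[u]^2\Big].
\]
Put $T=\lfloor A-A/B\rfloor$. The event $\nu>T$ has probability at least $1/B$,
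and on this event the actual run agrees with the idle run up to time $T$. Hence
the idle run spends expected energy at most $B\Eb$ on $[1:T]$. Since the decoder
stops at most once, $\sum_{u\le T}w_u\le1+B\Eb$.

Let $a(s)=P^s_0(\psi\ne\emptyset)+\Ex^s_0[\E]$. Averaging $a(t,z)$ over the
noise $z$ gives $w_t+\dots+w_{t+d}$. Each time $u$ belongs to at most $n$
windows, so
\[
\Ex\big[a(\sigma)\,\one\{\nu+d\le T\}\big]
=\frac1A\sum_{t=1}^{T-d}\ \sum_{u=t}^{t+d}w_u
\le\frac{n(1+B\Eb)}{A}=\frac{\lambda}{AB}.
\]
Also $\Pr(\nu+d>T)\le1/B+n/A$. So $a(\sigma)\le\lambda/A$ holds with probability
at least $1-2/B-n/A$.

\medskip
The three bounds hold together with probability at least
$\eta/(1+\eta)-o(1)$, which exceeds $\eta/2$ for large $k$ because $\eta<1$.
Since $m$ is uniform and independent of $\sigma$, there is a state $s$ for which
they hold for at least $\eta2^{B-1}$ messages. Take the slot code $\C^s$, and
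let $G$ be the set of these messages.\hfill$\square$

\end{document}
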